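\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}

\newcommand{\GP}{\mathscr{GP}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Left coherency for graph products of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monoid, graph product, left coherent, left noetherian, chordal graph}
\subjclass[2020]{20M05, 20M10, 20M30}

\begin{abstract}
A monoid is left coherent if the finitely generated subacts of its finitely presented left acts are finitely presented. Yang and Gould proved that the weak form of this condition, which concerns only left ideals, holds for a graph product exactly when it holds for the vertex monoids. We treat left coherency itself. We show that in a left coherent graph product of infinite monoids, every induced cycle of length at least four consists of groups. For a cycle of length $n$ it is enough that the monoids have more than $2^{n-3}$ elements. Under a noetherian hypothesis on certain cliques, we prove that the only other obstruction comes from direct products. We then determine precisely which graph products of infinite, finitely generated, commutative monoids and linear groups are left coherent. We also show that a graph is chordal if and only if every graph product of finite monoids over it is left coherent.
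\end{abstract}

\maketitle

\section{Introduction}

Coherency is the finitary condition asking that finite presentability should pass to finitely generated substructures. This paper studies it for graph products. Given a simple graph $\Gamma=(V,E)$, possibly infinite, and monoids $M_\alpha$ for $\alpha\in V$, the graph product is obtained from the free product of the $M_\alpha$ by making the monoids at adjacent vertices commute. The construction is due to Green \cite{green} for groups and to da Costa \cite{dacosta} for monoids.

A monoid is \emph{left coherent} if every finitely generated subact of every finitely presented left act is finitely presented. It is \emph{weakly left coherent} if this holds for its finitely generated left ideals. The main theorem of Yang and Gould \cite{YG} is that a graph product is weakly left coherent if and only if its vertex monoids are; direct and free products had been dealt with by Dasar, Gould and Miller \cite{DGM}. The stronger condition is left aside in \cite{YG}, and it behaves quite differently. Groups \cite{gould92} and free monoids \cite{GHR} are left coherent, and so is the direct product of a left coherent monoid with a finite one, but the direct square of a free monoid of rank three is not \cite{DGHRZ}. Further obstructions are given by Gould and Johnson \cite{GJ}.

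We ask which graph products are left coherent. Call an induced cycle of length at least four a \emph{hole}, and consider the condition
\begin{equation}\tag{$*$}\label{star}
M_\alpha\mbox{ is a group whenever $\alpha$ lies on a hole of $\Gamma$.}
\end{equation}
Theorem~\ref{thm:hole} shows that \eqref{star} is necessary when the vertex monoids are infinite, or merely large in terms of the lengths of the holes. Nothing else is assumed about them. Our main result, Theorem~\ref{thm:main}, adds the hypothesis that the direct products over certain cliques are left noetherian. It says that the graph product is then left coherent if and only if \eqref{star} holds and certain direct products of vertex monoids with a group are left coherent.

In many cases \eqref{star} is the whole answer. This is so for arbitrary infinite left noetherian vertex monoids on a triangle-free graph. It is so on every graph if the vertex monoids are finitely generated commutative monoids, polycyclic-by-finite groups or finite monoids, subject to the size condition (Corollary~\ref{cor:noeth}). In Theorem~\ref{thm:linear} we admit all infinite finitely generated linear groups, and obtain a complete classification with no noetherian hypothesis. We do not classify all left coherent graph products; the cases that remain are listed at the end of the paper.

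There is a parallel in group theory, where a group is called coherent if its finitely generated subgroups are finitely presented. Droms \cite{droms} proved that a right angled Artin group is coherent in this sense exactly when its graph is \emph{chordal}, that is, has no holes. Varghese \cite{varghese} extended the positive half to graph products of finitely generated abelian groups. We follow them in inducting over separating cliques, with Proposition~\ref{prop:amalgam} in place of the amalgamation theorem of Karrass and Solitar \cite{KS}; for rings see \AA berg \cite{aberg}. The obstruction needs a different argument. Every group is left coherent as a monoid, and left coherency does not pass to submonoids, so it is of no use to exhibit a bad submonoid. We instead build a bad act, borrowing the idea of connected descending links from Bestvina and Brady \cite{BB} and that of a finite system of states from Jankiewicz, Norin and Wise \cite{JNW}.

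Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:split} we describe the acts over a graph product whose graph has been cut into two pieces. Sections~\ref{sec:holes} and~\ref{sec:groups} use this description to derive necessary conditions, from holes and from vertex groups respectively. The classification is assembled in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{KKM} for acts and to \cite[Section 2]{YG} for graph products.

\subsection{Acts}\label{sub:acts}
All acts are left acts, and may be empty. We use the following standard facts. If $B$ is a finitely generated act and $B/\theta$ is finitely presented, then the congruence $\theta$ is finitely generated. For a group $G$, the act $G/H$ is finitely presented if and only if the subgroup $H$ is finitely generated. Given a monoid morphism $P\to Q$ and a $P$-act $A$, a presentation of $A$ is carried to a presentation of the $Q$-act $Q\otimes_PA$. In particular, this operation preserves finite presentability.

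A monoid is \emph{left noetherian} if its left congruences are finitely generated, and \emph{weakly left noetherian} if its left ideals are. Over a left noetherian monoid every finitely generated act is finitely presented, and all its subacts and congruences are finitely generated; see \cite[Section 2]{MR}. Such a monoid is therefore weakly left noetherian and left coherent. Retracts of left coherent monoids are left coherent \cite[Theorem 6.3]{GH}.

The next observation is elementary; for regular monoids see \cite[Section 3]{DGHRZ}.

\begin{Lem}\label{lem:wn}
A monoid $M$ that is weakly left noetherian and weakly left coherent is left coherent.
\end{Lem}

\begin{proof}
Let $B$ be a subact of $F/\rho$, where $F$ is free of finite rank and $\rho$ is generated by a finite symmetric set $H$. The preimage $I$ of $B$ in $F$ is isomorphic to a finite disjoint union of left ideals, and so is finitely presented. For $(p,q)\in H$, let $J_{p,q}$ be a finite generating set of the left ideal $\{t\in M:tp\in I\}$. Since $I$ is a union of $\rho$-classes, an $H$-sequence starting in $I$ stays in $I$. Hence the restriction of $\rho$ to $I$ is generated by the finitely many pairs $(tp,tq)$ with $(p,q)\in H$ and $t\in J_{p,q}$. Thus $B$ is finitely presented.
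\end{proof}

\subsection{Graph products}
Let $\mathcal M=\{M_\alpha:\alpha\in V\}$ be a family of disjoint non-trivial monoids. The elements of $M_\alpha$ are the \emph{letters} with \emph{support} $\alpha$. The \emph{graph product} $\GP=\GP(\Gamma,\mathcal M)$ is generated by all the letters, subject to the multiplication tables of the $M_\alpha$, the identification of their identities with $1$, and the commutation of letters with adjacent supports. We call $\alpha$ a \emph{group vertex} if $M_\alpha$ is a group. If $\alpha$ is a non-group vertex, then some element of $M_\alpha$ has no left inverse. We write $\lk(\alpha)$ for the set of neighbours of $\alpha$ and put $\st(\alpha)=\lk(\alpha)\cup\{\alpha\}$. A \emph{clique} is a set of pairwise adjacent vertices.

A \emph{shuffle} interchanges two consecutive letters of a word that have adjacent supports. A word is \emph{reduced} if it has no identity letters and cannot be shuffled to a word with two consecutive letters of the same support. Every element of $\GP$ has a reduced form, which is unique up to shuffles \cite{FK}. If $u$ and $v$ are reduced, then their concatenation $u\circ v$ is reduced unless some letter that shuffles to the end of $u$ has the same support as some letter that shuffles to the front of $v$ \cite[Section 2.4]{YG}.

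\subsection{Induced subgraphs}
For $U\subseteq V$, let $\GP_U$ be the graph product over the subgraph induced by $U$, with $\GP_\emptyset=\{1\}$. It is a retract of $\GP$, under the morphism sending each letter supported outside $U$ to $1$.

\begin{Lem}\label{lem:free}
Let $U\subseteq V$, and let $T$ be the set of elements of $\GP$ that have no reduced form ending in a letter supported in $U$. Then $1\in T$, and each element of $\GP$ is uniquely of the form $tk$ with $t\in T$ and $k\in\GP_U$. Consequently $\GP\otimes_{\GP_U}A$ may be identified with the set $T\times A$, naturally in the $\GP_U$-act $A$.
\end{Lem}

\begin{proof}
A factorisation is found by repeatedly removing a last letter supported in $U$ from a reduced form. For uniqueness, regard $t$ and $k$ as reduced words. By the choice of $T$, the word $t\circ k$ is reduced. Call an occurrence of a letter in a word \emph{terminal} if some sequence of shuffles takes it into a suffix all of whose letters are supported in $U$. This property is preserved by shuffles. The occurrences in $k$ are terminal in $t\circ k$. Those in $t$ are not: otherwise, erasing the letters of $k$ throughout the sequence, we would shuffle $t$ to a word ending in a letter supported in $U$. Hence a sequence of shuffles from $t\circ k$ to another such word $t'\circ k'$ takes the letters of $k$ to those of $k'$. Erasing either these letters or the others shows that $t$ shuffles to $t'$ and $k$ to $k'$.
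\end{proof}

\begin{Lem}\label{lem:local}
If $\GP$ is left coherent, then so is every $\GP_U$. Conversely, if $\GP_U$ is left coherent for every finite $U\subseteq V$, then so is $\GP$.
\end{Lem}

\begin{proof}
The first statement holds because $\GP_U$ is a retract. For the second, let $B$ be a finitely generated subact of a finitely presented $\GP$-act $A$. There is a finite set $U$ supporting all the letters used in a finite presentation of $A$ and in a finite generating set of $B$. Then $A=\GP\otimes_{\GP_U}A_0$ for a finitely presented $\GP_U$-act $A_0$, and $B$ is the image of $\GP\otimes_{\GP_U}B_0$ for a finitely generated subact $B_0$ of $A_0$. By hypothesis $B_0$ is finitely presented, and by Lemma~\ref{lem:free} we have $B\cong\GP\otimes_{\GP_U}B_0$.
\end{proof}

\section{Acts over a splitting}\label{sec:split}

A \emph{splitting} of $\Gamma$ is a pair of sets $V_1,V_2$ with union $V$ such that no edge joins $V_1\setminus V_2$ to $V_2\setminus V_1$. Given a splitting, we write
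\[P_1=\GP_{V_1},\qquad P_2=\GP_{V_2},\qquad K=\GP_{V_1\cap V_2},\]
and we let $T_i\subseteq P_i$ be the set given by Lemma~\ref{lem:free} for the submonoid $K$. By the presentation of $\GP$, a $\GP$-act is the same thing as a set with actions of $P_1$ and $P_2$ that agree on $K$.

\begin{defn}
A \emph{triple} $D=(A_1,C,A_2)$ consists of a $K$-act $C$ and, for $i=1,2$, a $P_i$-act $A_i$ with a $K$-morphism $f_i:C\to A_i$. A \emph{map} from $D$ to a $\GP$-act $Q$ is a pair of $P_i$-morphisms $A_i\to Q$ that agree on $C$. We let $\langle D\rangle$ be the quotient of the disjoint union of the acts $\GP\otimes_{P_i}A_i$ by the congruence generated by the pairs $(1\otimes f_1(c),1\otimes f_2(c))$ for $c\in C$.
\end{defn}

Morphisms $\langle D\rangle\to Q$ correspond naturally to maps $D\to Q$, and this property determines $\langle D\rangle$. In the definition it is enough to let $c$ run over a generating set of $C$. So $\langle D\rangle$ is finitely presented if $A_1$ and $A_2$ are finitely presented and $C$ is finitely generated.

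Suppose that $D$ is \emph{injective}, meaning that $f_1$ and $f_2$ are. We then treat these as inclusions, with $A_1\cap A_2=C$. Put $Z_{-1}=C$ and $Z_0=A_1$, and let $Z_1$ be the pushout of the $P_2$-morphisms
\[A_2\longleftarrow P_2\otimes_KC\longrightarrow P_2\otimes_KA_1.\]
Pushouts of acts are computed on the underlying sets, and the right hand morphism is the inclusion of $T_2\times C$ in $T_2\times A_1$. Hence, as a set,
\begin{equation}\label{eq:Z1}
Z_1=A_2\sqcup\big(T_2\times(A_1\setminus C)\big).
\end{equation}
The $K$-morphism $a\mapsto 1\otimes a$ embeds $A_1$ in $Z_1$, and we identify $a\in A_1\setminus C$ with $(1,a)$. The injective triple $(Z_0,Z_0,Z_1)$ is the \emph{expansion} of $D$. By the universal property of the pushout, every map $D\to Q$ extends uniquely to the expansion.

We now expand on the other side, obtaining $(Z_2,Z_1,Z_1)$, and continue alternately. This gives a chain of $K$-acts $Z_{-1}\subseteq Z_0\subseteq Z_1\subseteq\cdots$, in which $Z_0,Z_2,\dots$ is a chain of $P_1$-acts and $Z_1,Z_3,\dots$ is a chain of $P_2$-acts. The union $Z$ therefore carries actions of $P_1$ and $P_2$ that agree on $K$. Every map $D\to Q$ extends uniquely to a $\GP$-morphism $Z\to Q$, so $\langle D\rangle=Z$.

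One more definition is needed. The \emph{$P$-components} of a $P$-act are the classes of the equivalence relation generated by the pairs $(y,py)$. If $K$ is trivial and $Y$ is a $\GP$-act, let $\Delta(Y)$ be the bipartite multigraph whose vertices are the $P_1$-components and the $P_2$-components of $Y$. It has one edge for each $y\in Y$, joining the two components that contain $y$. Two parallel edges count as a cycle.

\begin{Lem}\label{lem:triple}
Let $D=(A_1,C,A_2)$ be an injective triple.
\begin{enumerate}
\item[(i)] The natural function $A_1\cup A_2\to\langle D\rangle$ is injective.
\item[(ii)] If $B_i$ is a subact of $A_i$ for $i=1,2$, and $B_1\cap C=B_2\cap C=C'$, then the natural morphism $\langle(B_1,C',B_2)\rangle\to\langle D\rangle$ is injective.
\item[(iii)] If $K$ is trivial, then every edge on a cycle of $\Delta(\langle D\rangle)$ belongs to $C$.
\end{enumerate}
\end{Lem}

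\begin{proof}
(i) This holds because $A_1\cup A_2\subseteq Z_1\subseteq Z$.

(ii) Let $Z_j'$ be the sets constructed from $(B_1,C',B_2)$. Since $B_1\setminus C'=B_1\setminus C$, we see from \eqref{eq:Z1} that $Z_1'$ is a subact of $Z_1$, and that
\[Z_1'\cap Z_0=(B_2\cap C)\cup(B_1\setminus C)=B_1=Z_0'.\]
So the expansions of the two triples again satisfy the hypothesis of (ii). By induction $Z_j'$ embeds in $Z_j$ for all $j$.

(iii) Here $T_i=P_i$. For each $y\in Z_j\setminus Z_{j-1}$ with $j\geq0$, the expansion producing $Z_{j+1}$ adjoins a disjoint copy $P_i\times\{y\}$ of the act $P_i$, for the appropriate $i$. Later expansions on that side only adjoin further disjoint copies. Thus $P_i\times\{y\}$ is a $P_i$-component of $Z$, and its elements other than $y$ lie in $Z_{j+1}\setminus Z_j$. Suppose that a cycle has an edge outside $C$, and choose its edge $y\in Z_j\setminus Z_{j-1}$ with $j$ as large as possible. The cycle has a second edge at the vertex $P_i\times\{y\}$, contradicting the choice of $j$.
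\end{proof}

A \emph{letter presentation} of a $\GP$-act is a finite presentation $\langle X\mid R\rangle$ in which each relation has the form $mx=y$, where $x,y\in X$ and $m$ is a letter, possibly an identity. Every finitely presented act has one, as we may introduce a generator for each intermediate term of each relation. We may also arrange that the generators include any given finite set of elements. We use the same symbol for a generator and the element it represents.

\begin{Lem}\label{lem:pres}
Let $\langle X\mid R\rangle$ be a letter presentation of $A$. Write $R=R_1\cup R_2$ and $X=X_1\cup X_2$, where the letters in $R_i$ are supported in $V_i$ and the generators in $R_i$ belong to $X_i$. Then $A=\langle D\rangle$ for the injective triple
\[D=\big(P_1X_1,\ K(X_1\cap X_2),\ P_2X_2\big)\]
of subsets of $A$. If $K$ is left noetherian, then $P_iX_i$ is a finitely presented $P_i$-act.
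\end{Lem}

\begin{proof}
Let $A_i^0$ be the $P_i$-act $\langle X_i\mid R_i\rangle$, and let $F$ be the free $K$-act on $X_1\cap X_2$. Maps from $D^0=(A_1^0,F,A_2^0)$ to $Q$ correspond to functions $X\to Q$ satisfying $R$, so $\langle D^0\rangle=A$. Let $\theta$ be the kernel of $F\to A$, and let $A_i$ be the quotient of $A_i^0$ by the congruence generated by the image of $\theta$. Every map $D^0\to Q$ factors through $A$, and hence through $(A_1,F/\theta,A_2)$. So this triple also yields $A$. It is injective, because the composite $F/\theta\to A_i\to A$ is. By Lemma~\ref{lem:triple}(i), $A_i$ is isomorphic to its image $P_iX_i$. If $K$ is left noetherian, then $\theta$ is finitely generated, and so $A_i$ is finitely presented.
\end{proof}

When $K$ is trivial the middle term of this triple is finite, and Lemma~\ref{lem:triple}(iii) gives the following.

\begin{Cor}\label{cor:cycles}
If $Y$ is a finitely presented act over the free product of two monoids, then only finitely many edges of $\Delta(Y)$ lie on cycles.
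\end{Cor}

The next two propositions supply, respectively, our sufficient and our necessary conditions for left coherency.

\begin{Prop}\label{prop:amalgam}
If $\Gamma$ has a splitting for which $P_1$ and $P_2$ are left coherent and $K$ is left noetherian, then $\GP$ is left coherent.
\end{Prop}

\begin{proof}
Let $B$ be a finitely generated subact of a finitely presented act $A$. Choose a letter presentation $\langle X\mid R\rangle$ of $A$ such that $X$ contains a generating set of $B$. Lemma~\ref{lem:pres}, with $X_1=X_2=X$, gives $A=\langle(P_1X,C,P_2X)\rangle$, where $C=KX$ and $P_iX$ is finitely presented.

Since $K$ is left noetherian, the $K$-act $C'=B\cap C$ is finitely generated. Thus $B_i=P_iC'$ is a finitely generated subact of $P_iX$, and it is finitely presented because $P_i$ is left coherent. Moreover $C'\subseteq B_i\cap C\subseteq B\cap C=C'$. By Lemma~\ref{lem:triple}(ii), the finitely presented act $\langle(B_1,C',B_2)\rangle$ embeds in $A$. Its image is the subact generated by $C'$, which is $B$.
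\end{proof}

\begin{Prop}\label{prop:link}
Suppose that $\GP$ is left coherent. Let $\alpha$ be a non-group vertex and put $L=\GP_{\lk(\alpha)}$. Let $\langle X\mid R\rangle$ be a letter presentation of $A$, and let $X_\alpha$ be the set of generators occurring in the relations whose letter has support $\alpha$. If $Y\subseteq A$ is an $L$-subact generated by a subset of $X$, and $Y\cap LX_\alpha=\emptyset$, then $Y$ is a finitely presented $L$-act.
\end{Prop}

\begin{proof}
Use the splitting $V_1=V\setminus\{\alpha\}$, $V_2=\st(\alpha)$, so that $K=L$, $P_2=M_\alpha\times L$ and $T_2=M_\alpha$. Apply Lemma~\ref{lem:pres} with $X_1=X$ and $X_2=X_\alpha$. We obtain $A=\langle(A_1,C,A_2)\rangle$, with $C=LX_\alpha$ and $Y\subseteq A_1\setminus C$. By \eqref{eq:Z1}, $M_\alpha\times Y$ is a $P_2$-subact of $Z_1$, with the componentwise action.

Choose $z\in M_\alpha$ with no left inverse, and let $B=M_\alpha z\times Y$. This is a finitely generated subact of $Z_1$, and it is disjoint from $Z_0$ because $1\notin M_\alpha z$. Apply Lemma~\ref{lem:triple}(ii) to the triples $(\emptyset,\emptyset,B)$ and $(Z_0,Z_0,Z_1)$. It shows that the finitely generated act $\GP\otimes_{P_2}B$ embeds in $A$, and so is finitely presented. Tensoring along the retraction $\GP\to L$, we find that $L\otimes_{P_2}B$ is a finitely presented $L$-act, where $P_2\to L$ is the projection. This act is the largest quotient of $B$ on which $M_\alpha$ acts trivially, namely $Y$.
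\end{proof}

\section{Induced cycles}\label{sec:holes}

Recall that a hole is an induced cycle of length at least four. This section is devoted to the following obstruction.

\begin{Thm}\label{thm:hole}
Suppose that $\GP$ is left coherent. If all the vertex monoids on a hole of length $n$ have more than $2^{n-3}$ elements, then they are all groups.
\end{Thm}

By Lemma~\ref{lem:local} we may assume that $\Gamma$ is the hole, with vertices $0,1,\dots,n-1$ in cyclic order. We suppose, for a contradiction, that $M_0$ is not a group. Put
\[q=2^{n-3}+1\geq3,\qquad F_i=V\setminus\st(i),\qquad L=\GP_{\lk(0)}=M_1*M_{n-1}.\]
We shall construct a finitely presented act in which an $L$-subact satisfies the hypotheses of Proposition~\ref{prop:link} but violates Corollary~\ref{cor:cycles}.

\subsection{An act with a height function}
For each $i$, choose a $q$-element subset $\Lambda_i$ of $M_i$ containing $1$. Since $|F_i|=n-3$, there are functions $b_{ij}:M_i\to\{0,1\}$, for $j\in F_i$, that together map $\Lambda_i\setminus\{1\}$ bijectively onto $\{0,1\}^{F_i}$.

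Let $\Pi$ be the set $M_0\times\dots\times M_{n-1}$. For $g=(g_0,\dots,g_{n-1})\in\Pi$, let $\mu_i(g)$ be the unique element of $\Lambda_i\setminus\{1\}$ such that, for all $j\in F_i$,
\[b_{ij}(\mu_i(g))=\begin{cases}b_{ji}(g_j)&\mbox{if }i<j,\\ 1-b_{ji}(g_j)&\mbox{if }i>j.\end{cases}\]
Let $\pi_i(g)\in M_i$ be the image of $g_i$ under the transposition of the set $M_i$ that interchanges $1$ and $\mu_i(g)$.

\begin{Lem}\label{lem:positions}
\begin{enumerate}
\item[(i)] The element $\mu_i(g)$ depends only on the coordinates in $F_i$, and $\pi_i(g)$ only on those in $F_i\cup\{i\}$. With the other coordinates fixed, $g_i\mapsto\pi_i(g)$ is a bijection of $M_i$.
\item[(ii)] We have $\pi_i(g)=1$ if and only if $g_i=\mu_i(g)$. In particular, $\pi_i(g)\neq1$ if $g_i=1$.
\item[(iii)] The set $\{i:\pi_i(g)=1\}$ is a clique.
\end{enumerate}
\end{Lem}

\begin{proof}
Parts (i) and (ii) are immediate. If $i<j$ are non-adjacent and $\pi_i(g)=\pi_j(g)=1$, then (ii) gives both $b_{ij}(g_i)=b_{ji}(g_j)$ and $b_{ji}(g_j)=1-b_{ij}(g_i)$, which is impossible.
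\end{proof}

Let $\Omega=\Pi\times\mathbb Z$. For $s=(g,h)\in\Omega$ we call $h$ the \emph{height} of $s$, and write $\pi_i(s)=\pi_i(g)$. For a letter $m$, put $\varepsilon(m)=0$ if $m$ is an identity and $\varepsilon(m)=1$ otherwise. Let $m\in M_i$ act on $\Omega$ by
\[m(g,h)=\big(g',\ h+\varepsilon(m\pi_i(g))-\varepsilon(\pi_i(g))\big),\]
where $g'$ is the unique element that agrees with $g$ outside coordinate $i$ and satisfies $\pi_i(g')=m\pi_i(g)$. This is an action of $M_i$. The new $i$th coordinate and the change in height do not depend on the coordinates in $\lk(i)$, so the actions at adjacent vertices commute. Thus $\Omega$ is a $\GP$-act.

Define
\[W=\{(g,h)\in\Omega: g_j=1\mbox{ for all }j\in F_0\},\qquad \Sigma_h=\Lambda_0\times\dots\times\Lambda_{n-1}\times\{h\}.\]
Both $W$ and its complement are $L$-subacts of $\Omega$. For $s=(g,h)\in\Sigma_h$, let
\[\delta(s)=\begin{cases}\{i:\pi_i(s)\neq1\}&\mbox{if }s\notin W,\\ \{i:\pi_i(s)\neq1\}\setminus\{0\}&\mbox{if }s\in W.\end{cases}\]
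For $i\in\delta(s)$, let $s^i\in\Sigma_{h-1}$ be obtained from $s$ by replacing $g_i$ by $\mu_i(g)$ and $h$ by $h-1$. Then
\begin{equation}\label{eq:down}
\pi_i(s^i)=1\qquad\mbox{and}\qquad\pi_i(s)\,s^i=s.
\end{equation}
Notice that if $i\in\st(0)$, then $s^i\in W$ if and only if $s\in W$.

\begin{Lem}\label{lem:down}
Let $s\in\Sigma_h$.
\begin{enumerate}
\item[(i)] The set $\delta(s)$ induces a connected subgraph of $\Gamma$, and contains $1$ or $n-1$.
\item[(ii)] If $i,j\in\delta(s)$ are adjacent, then $j\in\delta(s^i)$, $\pi_j(s^i)=\pi_j(s)$ and $(s^i)^j=(s^j)^i$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) As $\Gamma$ is a cycle of length at least four, it is enough to show that $V\setminus\delta(s)$ is a clique. For $s\notin W$ this is Lemma~\ref{lem:positions}(iii). For $s\in W$ we have $F_0\subseteq\delta(s)$ by Lemma~\ref{lem:positions}(ii). So $V\setminus\delta(s)$ consists of $0$ and at most one of the non-adjacent vertices $1$ and $n-1$.

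(ii) The two equalities follow from Lemma~\ref{lem:positions}(i). The first shows that $j\in\delta(s^i)$ when $j\neq0$. If $j=0$, then $s\notin W$ and $i\in\lk(0)$, so $s^i\notin W$ and again $j\in\delta(s^i)$.
\end{proof}

\subsection{A finitely presented act}
Let $A$ be the $\GP$-act with generators $x_s$, for $s\in\Sigma_0\cup\Sigma_1$, and relations
\begin{equation}\label{eq:rel}
\pi_i(s)\,x_{s^i}=x_s\qquad(i\in\delta(s))
\end{equation}
for $s\in\Sigma_1$. This is a letter presentation. By \eqref{eq:down} there is a morphism $\varphi:A\to\Omega$ sending each $x_s$ to $s$.

\begin{Lem}\label{lem:propagate}
The family $x_s$ extends to all $s\in\bigcup_{h\geq0}\Sigma_h$, in such a way that $\varphi(x_s)=s$ and \eqref{eq:rel} holds for all $s$ of positive height.
\end{Lem}

\begin{proof}
Let $s\in\Sigma_h$ with $h\geq2$, and suppose that all smaller heights have been dealt with. For adjacent $i,j\in\delta(s)$, put $t=(s^i)^j=(s^j)^i$. By Lemma~\ref{lem:down}(ii) and the inductive hypothesis,
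\[\pi_i(s)\,x_{s^i}=\pi_i(s)\pi_j(s)\,x_t=\pi_j(s)\pi_i(s)\,x_t=\pi_j(s)\,x_{s^j}.\]
Since $\delta(s)$ is non-empty and connected, $\pi_i(s)x_{s^i}$ is the same element for all $i\in\delta(s)$. We take this to be $x_s$; then $\varphi(x_s)=s$ by \eqref{eq:down}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hole}]
Let $Y$ be the $L$-subact of $A$ generated by the $x_s$ with $s\in\Sigma_0\cap W$, so that $\varphi(Y)\subseteq W$. A defining relation whose letter lies in $M_0$ involves only $x_s$ and $x_{s^0}$ with $s,s^0\notin W$. The $L$-subact generated by all such generators is mapped by $\varphi$ into $\Omega\setminus W$, and is therefore disjoint from $Y$. By Proposition~\ref{prop:link}, $Y$ is a finitely presented act over $L=M_1*M_{n-1}$.

By Lemma~\ref{lem:down}(i), \eqref{eq:rel} and induction on $h$, we have $x_s\in Y$ for all $s\in\Sigma_h\cap W$ and $h\geq0$. These elements are distinct, as their images under $\varphi$ are. Each set $\Sigma_h\cap W$ has $q^3$ elements. For $i\in\{1,n-1\}$, exactly $q^2$ of these satisfy $\pi_i(s)=1$, by Lemma~\ref{lem:positions}.

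Fix $h\geq1$, and consider the $3q^3$ edges $x_s$ of $\Delta(Y)$ for which $s$ lies in $W\cap(\Sigma_h\cup\Sigma_{h+1}\cup\Sigma_{h+2})$. Let $i\in\{1,n-1\}$. Each such $x_s$ is in the same $M_i$-component of $Y$ as some $x_t$ with $t\in W$, $\pi_i(t)=1$ and $t$ of height between $h-1$ and $h+2$: take $t=s$ or $t=s^i$. These edges therefore meet at most $2\cdot4q^2=8q^2$ vertices. Since $q\geq3$ we have $3q^3>8q^2$, so they contain a cycle. Taking $h=1,4,7,\dots$ gives infinitely many cycles of $\Delta(Y)$ with no edges in common, contrary to Corollary~\ref{cor:cycles}.
\end{proof}

\section{Vertex groups}\label{sec:groups}

Although every group is left coherent, a vertex group may obstruct left coherency even when $\Gamma$ has no holes. Call a group $G$ \emph{restrained} if, for all $g,h\in G$, the subgroup generated by the conjugates $g^{-n}hg^n$, $n\in\mathbb Z$, is finitely generated; compare \cite{KR}.

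\begin{Prop}\label{prop:restrained}
Let $\alpha$ and $\gamma$ be distinct non-adjacent neighbours of a group vertex $\beta$. Suppose that $M_\alpha$ is not a group and $|M_\gamma|\geq3$. If $\GP$ is left coherent, then $G=M_\beta$ is restrained.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:local} we may assume that $V=\{\alpha,\beta,\gamma\}$. Let $g,h\in G$, put $h_n=g^{-n}hg^n$, and let $H=\langle h_n:n\in\mathbb Z\rangle$, which is normalised by $g$. Choose a non-identity element $m\in M_\alpha$ and distinct non-identity elements $c,c'\in M_\gamma$. Let $A$ have the letter presentation
\[\langle a,b,d,y\mid ha=a,\ \ ga=d,\ \ ma=b,\ \ cb=d,\ \ c'b=y\rangle.\]
Write $G_x$ for the stabiliser in $G$ of $x\in A$. Since $G$ commutes with $m$, $c$ and $c'$, we have $G_a\subseteq G_b\subseteq G_d=gG_ag^{-1}$ and $G_b\subseteq G_y$. As $h\in G_a$, it follows that $h_n\in G_y$ for all $n\geq0$.

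To bound $G_y$ from above, use the splitting $V_1=\{\alpha,\beta\}$, $V_2=\{\beta,\gamma\}$. Let $A_1=M_\alpha\times G/H$ and $A_2=M_\gamma\times G/H$. Let $C$ be the disjoint union of two copies of $G/H$, and let $\bar a$ and $\bar b$ be the coset $H$ in these two copies. For $k\in G$ put
\[f_1(k\bar a)=(1,kH),\quad f_1(k\bar b)=(m,kH),\quad f_2(k\bar a)=(c,kg^{-1}H),\quad f_2(k\bar b)=(1,kH).\]
Since $g$ normalises $H$, this defines an injective triple $D$. In $\langle D\rangle$ we have $h\bar a=\bar a$, $m\bar a=\bar b$ and $c\bar b=g\bar a$. Hence there is a morphism $A\to\langle D\rangle$ with $a\mapsto\bar a$ and $b\mapsto\bar b$. It takes $y$ to $(c',H)\in A_2$. By Lemma~\ref{lem:triple}(i), this element has stabiliser $H$ and its $G$-orbit is disjoint from $C$. Therefore $G_y\subseteq H$, and $Gy$ is disjoint from $Ga\cup Gb$.

Proposition~\ref{prop:link} now shows that $Gy\cong G/G_y$ is finitely presented, so that $G_y$ is a finitely generated subgroup of $H$. Hence for some $l$ the subgroup $\langle h_{-l},\dots,h_l\rangle$ contains $h_n$ for all $n\geq0$. The same argument with $g^{-1}$ in place of $g$ deals with $n\leq0$. Thus $H$ is finitely generated.
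\end{proof}

The next lemma is well known, and its proof goes back to Milnor \cite{milnor}.

\begin{Lem}\label{lem:linear}
A restrained finitely generated linear group $G$ is polycyclic-by-finite.
\end{Lem}

\begin{proof}
Subgroups of $G$ are restrained, and a non-abelian free group is not. A finitely generated linear group with no non-abelian free subgroup is soluble-by-finite \cite{tits}. So $G$ has a finitely generated soluble subgroup $G_0$ of finite index. Let $Q\leq G$ be finitely generated, and let $N$ be normal in $Q$ with $Q/N$ cyclic, generated by $gN$. Then $N$ is generated by the conjugates of finitely many elements under powers of $g$, and so is finitely generated. Repeating this step shows that the derived subgroup of $Q$ is finitely generated. Hence all the terms of the derived series of $G_0$ are finitely generated, and $G_0$ is polycyclic.
\end{proof}

\section{Left coherency}\label{sec:main}

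We can now put the preceding sections together. We need three pieces of terminology.

\begin{defn}\label{defn:main}
\begin{enumerate}
\item[(i)] The family $\mathcal M$ is \emph{large} if $|M_\alpha|>2^{n-3}$ whenever $\alpha$ lies on a hole of length $n$.
\item[(ii)] A finite clique $S$ is \emph{exposed} if there is a non-group vertex $\alpha$ such that $S\subseteq\lk(\alpha)$ and every vertex of $S$ has a neighbour outside $\st(\alpha)$. A vertex $\beta$ is \emph{exposed} if $\{\beta\}$ is.
\item[(iii)] A finite set $U\subseteq V$ is \emph{conical} if each non-group vertex of $U$ is adjacent to all the other vertices of $U$.
\end{enumerate}
\end{defn}

Any family of infinite monoids is large. If $S$ is a finite clique, then $\GP_S$ is the direct product of its vertex monoids. If $U$ is conical, then $\GP_U$ is the direct product of a group with the non-group vertex monoids of $U$. Notice also that a vertex whose neighbours form a clique lies in no exposed clique, so the noetherian hypothesis below does not restrict its monoid.

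\begin{Thm}\label{thm:main}
Suppose that $\mathcal M$ is large and that $\GP_S$ is left noetherian for every exposed clique $S$. Then $\GP$ is left coherent if and only if
\begin{enumerate}
\item[(i)] every vertex lying on a hole of $\Gamma$ is a group vertex, and
\item[(ii)] the direct product $\GP_U$ is left coherent for every conical set $U$.
\end{enumerate}
The necessity of {\rm(i)} and {\rm(ii)} does not require the noetherian hypothesis, and their sufficiency does not require $\mathcal M$ to be large.
\end{Thm}

\begin{proof}
Necessity follows from Theorem~\ref{thm:hole} and Lemma~\ref{lem:local}.

Assume (i) and (ii). By Lemma~\ref{lem:local} it is enough to show that $\GP_U$ is left coherent for each finite $U\subseteq V$, which we do by induction on $|U|$. If $U$ is conical, this is (ii). Otherwise there is a non-group vertex $\alpha\in U$ with $U\not\subseteq\st(\alpha)$. Let $N$ be the vertex set of a connected component of the subgraph induced by $U\setminus\st(\alpha)$. Let $S$ be the set of vertices in $U\setminus N$ that have a neighbour in $N$; then $S\subseteq\lk(\alpha)$.

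Suppose that $\beta,\beta'\in S$ are distinct and non-adjacent. A shortest path from $\beta$ to $\beta'$ in the subgraph induced by $N\cup\{\beta,\beta'\}$ is an induced path of length at least two, and $\alpha$ is adjacent only to its ends. Together with $\alpha$ it forms a hole, contrary to (i). Thus $S$ is a clique, and it is exposed by construction.

The sets $N\cup S$ and $U\setminus N$ form a splitting of the subgraph induced by $U$, with intersection $S$. The first omits $\alpha$ and the second omits $N$, so both have left coherent graph products by induction. Since $\GP_S$ is left noetherian, Proposition~\ref{prop:amalgam} shows that $\GP_U$ is left coherent.
\end{proof}

Condition (i) is the condition \eqref{star} of the introduction. The theorem of Yang and Gould often allows us to dispense with (ii).

\begin{Lem}\label{lem:conical}
If every vertex monoid is a group or is left noetherian, then condition {\rm(ii)} of Theorem~\ref{thm:main} holds.
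\end{Lem}

\begin{proof}
Groups and left noetherian monoids are weakly left noetherian and weakly left coherent. The first property is preserved by finite direct products (see \cite{miller} and \cite[Lemma 4.2]{YG}), and the second by graph products \cite[Theorem 8.1]{YG}. So for conical $U$ the monoid $\GP_U$ has both properties, and Lemma~\ref{lem:wn} applies.
\end{proof}

\begin{Cor}\label{cor:noeth}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\Gamma$ is triangle-free and every vertex monoid is left noetherian;
\item[(b)] every vertex monoid is a finite monoid, a finitely generated commutative monoid or a polycyclic-by-finite group.
\end{enumerate}
Then \eqref{star} implies that $\GP$ is left coherent. If $\mathcal M$ is large, the converse also holds.
\end{Cor}

\begin{proof}
In view of Theorem~\ref{thm:main} and Lemma~\ref{lem:conical}, it is enough to check that the vertex monoids, and the products over exposed cliques, are left noetherian. In case (a) an exposed clique has at most one vertex, and there is nothing to prove.

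In case (b), a finite direct product of vertex monoids has the form $M=G\times C\times F$, with $G$ polycyclic-by-finite, $C$ finitely generated commutative and $F$ finite. The ring $\mathbb Z[G]$ is left noetherian by Hall's theorem \cite{hall}. Hence so is $\mathbb Z[G\times C]$, by the Hilbert basis theorem, and so is $\mathbb Z[M]$, which is a finitely generated left module over it. Sending a left congruence $\rho$ on $M$ to the kernel of $\mathbb Z[M]\to\mathbb Z[M/\rho]$ preserves strict inclusions. Therefore $M$ is left noetherian.
\end{proof}

\begin{Cor}\label{cor:chordal}
A graph $\Gamma$ is chordal if and only if every graph product of finite monoids over $\Gamma$ is left coherent.
\end{Cor}

\begin{proof}
If $\Gamma$ is chordal, apply Corollary~\ref{cor:noeth}. If $\Gamma$ has a hole of length $n$, place a finite monoid of order greater than $2^{n-3}$ that is not a group at every vertex, and apply Theorem~\ref{thm:hole}.
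\end{proof}

For the following class, which includes many monoids that are not left noetherian, Section~\ref{sec:groups} shows that the noetherian hypothesis of Theorem~\ref{thm:main} is itself a consequence of left coherency.

\begin{Thm}\label{thm:linear}
Suppose that every vertex monoid is infinite and finitely generated, and is either commutative or a linear group. Then $\GP$ is left coherent if and only if every vertex lying on a hole is a group vertex and the group at every exposed group vertex is polycyclic-by-finite.
\end{Thm}

\begin{proof}
Let $\GP$ be left coherent. The first condition holds by Theorem~\ref{thm:hole}. If $\beta$ is an exposed group vertex, then $M_\beta$ is restrained by Proposition~\ref{prop:restrained}. Hence it is polycyclic-by-finite, by Lemma~\ref{lem:linear} if it is linear and trivially if it is abelian.

Conversely, assume the two conditions. Every vertex of an exposed clique $S$ is exposed, so its monoid is finitely generated commutative or a polycyclic-by-finite group. As in the proof of Corollary~\ref{cor:noeth}, $\GP_S$ is left noetherian, and so is each commutative vertex monoid. Now apply Lemma~\ref{lem:conical} and Theorem~\ref{thm:main}.
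\end{proof}

\begin{Rem}\label{rem:sharp}
Neither hypothesis of Theorem~\ref{thm:main} can be omitted.

First let $\Gamma$ be a cycle of length $n\geq4$, with a two-element monoid at each vertex. Split $\Gamma$ into two paths meeting in a pair of non-adjacent vertices. The graph products over the paths are left coherent by Corollary~\ref{cor:chordal}, and the free product of two monoids of order two is left noetherian \cite[Theorem 7.2]{MR}. So $\GP$ is left coherent by Proposition~\ref{prop:amalgam}, whether or not the vertex monoids are groups. In particular, the bound in Theorem~\ref{thm:hole} is best possible for $n=4$.

Next let $\Gamma$ be a path on three vertices, with a free group of rank two in the middle and a free monoid of rank one at each end. There are no holes, and condition (ii) holds by Lemma~\ref{lem:conical}. However, $\GP$ is not left coherent, by Proposition~\ref{prop:restrained}.
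\end{Rem}

Three matters are not settled here. The first is the case of holes carrying small finite monoids: for $n\geq5$ we do not know the best bound in Theorem~\ref{thm:hole}. The second is the left coherency of the direct products in Theorem~\ref{thm:main}(ii), beyond the cases covered by Lemma~\ref{lem:wn}. The third is the exact condition to be imposed on exposed cliques; for a single exposed group vertex with infinite neighbouring monoids, our results place it between being restrained and being noetherian. Finally, it is asked in \cite{MR,YG} whether the direct product of two left noetherian monoids is left noetherian. Given a positive answer, Theorem~\ref{thm:main} and Lemma~\ref{lem:conical} show that the words `triangle-free' may be deleted from Corollary~\ref{cor:noeth}.

\end{document}
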